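# Exactly sixty of the sixty-four classes of almost quaternion-Hermitian manifolds occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic torsion of an almost quaternion-Hermitian $4n$-manifold has six components if $n\ge3$ and four if $n=2$. This gives at most $64$, respectively $16$, classes. We determine which of them occur strictly on connected manifolds. For every $n\ge 3$ exactly $60$ occur, and for $n=2$ all $16$ occur. The four missing classes are excluded by a Bianchi identity and unique continuation. Each remaining class is realised by an explicit structure conformal to a homogeneous one.

## 1. Introduction

An almost quaternion-Hermitian manifold is a $4n$-manifold, $n\ge2$, with an $Sp(n)Sp(1)$-structure. Let $E$ and $H$ be the standard complex representations of $Sp(n)$ and $Sp(1)$. Let $K$ be the $Sp(n)$-module of highest weight $(2,1,0,\dots,0)$. Swann [1] showed that the intrinsic torsion $\xi$ takes values in the sum of the pairwise inequivalent irreducible modules

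$$
\mathsf a=\Lambda^3_0E\,S^3H,\quad \mathsf b=K\,S^3H,\quad \mathsf c=E\,S^3H,\quad
\mathsf x=\Lambda^3_0E\,H,\quad \mathsf y=KH,\quad \mathsf z=EH .
$$

For $n=2$ the modules $\mathsf a$ and $\mathsf x$ are zero.

The **type** of a structure is the set of components of $\xi$ that do not vanish identically. We write it as a word, so type $\mathsf{acx}$ means that precisely $\xi_{\mathsf a},\xi_{\mathsf c},\xi_{\mathsf x}$ are not identically zero. A class occurs *strictly* if the corresponding set is the type of some structure.

### Previous results

Martín Cabrera [2] gave equations characterising each of the at most $64$ (or $16$) classes, and listed examples for about a dozen of them. Martín Cabrera and Swann [3, 4, 5] developed methods for computing torsion and curvature and found more examples. In [3] they describe the $64$ classes as potentially arising.

In dimension eight, type $\mathsf b$ was realised by Salamon [6] (see also Conti and Madsen [7]) and type $\mathsf c$ by Maciá [8]. Kruglikov and Winther [9] gave homogeneous examples with torsion in $\mathsf y+\mathsf z$ in all dimensions. Fowdar's recent rigidity theorem [10] excludes type $\mathsf b$ on compact Einstein $8$-manifolds of non-negative scalar curvature.

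For some other structure groups, certain strict classes are known to be empty; see [11] and its references. I know of no earlier unconditional exclusion of a type for $Sp(n)Sp(1)$, and of no determination of the list of types for any $n\geq 2$.

### New results

**Theorem A.** *Let $M$ be a connected almost quaternion-Hermitian manifold of dimension $4n\ge12$ with $\xi_{\mathsf a}\equiv0$ and $\xi_{\mathsf b}\equiv0$. Then $\xi_{\mathsf c}\equiv0$ or $\xi_{\mathsf x}\equiv0$. Thus no connected manifold has type*
$$\mathsf{cx},\qquad \mathsf{cxy},\qquad \mathsf{cxz}\qquad\text{or}\qquad \mathsf{cxyz}.$$

No compactness, completeness or analyticity is assumed.

**Theorem B.** *For every $n\ge3$, each of the other $60$ subsets of $\{\mathsf a,\mathsf b,\mathsf c,\mathsf x,\mathsf y,\mathsf z\}$ is the type of a connected $4n$-manifold. For $n=2$, each of the $16$ subsets of $\{\mathsf b,\mathsf c,\mathsf y,\mathsf z\}$ is the type of a connected $8$-manifold. The examples can be chosen real-analytic and globally conformal to homogeneous structures, with all components of the type simultaneously non-zero on a dense open set.*

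Together these replace the upper bound in [2] by the exact list of strict classes in every dimension.

## 2. Proof of Theorem A

Work locally and complexify, so that $TM\otimes\mathbb C=E\otimes H$. Write $eh=e\otimes h$, and denote both symplectic forms by $\langle\,,\rangle$. Then $g(eh,e'h')=\langle e,e'\rangle\langle h,h'\rangle$.

Consider connections $\nabla$ induced by symplectic connections on $E$ and $H$. Write $T(X,Y,Z)=g(T(X,Y),Z)$ for the torsion. The intrinsic torsion is the class of $T$ modulo changes of such a connection. The symbol $\mathfrak S$ denotes a cyclic sum, over $e_1,e_2,e_3$ unless stated otherwise.

### Step 0. Normalising the torsion

Add to $\nabla$ one-forms $\Gamma$ and $\alpha$ with values in $\mathfrak{sp}(E)$ and $\mathfrak{sp}(H)$. This changes $T(e_1h,e_2h,e_3h')$ by

$$
\langle \Gamma_{e_1h}e_2-\Gamma_{e_2h}e_1,e_3\rangle\langle h,h'\rangle
+\langle e_2,e_3\rangle\langle\alpha_{e_1h}h,h'\rangle
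-\langle e_1,e_3\rangle\langle\alpha_{e_2h}h,h'\rangle. \tag{1}
$$

First put $h'=h$. The expression $T(e_1h,e_2h,e_3h)$ defines an equivariant surjection from torsion tensors onto
$$\Lambda^2E\otimes E\otimes S^3H=(\Lambda^3_0E+K+2E)\,S^3H .$$
The two copies of $E$ consist of the tensors
$$\langle e_1,e_2\rangle v(e_3)\qquad\text{and}\qquad k(e_1)\langle e_2,e_3\rangle-k(e_2)\langle e_1,e_3\rangle .$$
The changes (1) fill out exactly the second copy of $ES^3H$. By Schur's lemma, the quotient by this copy detects $\xi_{\mathsf a},\xi_{\mathsf b},\xi_{\mathsf c}$.

Since $\xi_{\mathsf a}=\xi_{\mathsf b}=0$, we can therefore choose $\nabla$ so that

$$T(e_1h,e_2h,e_3h)=\langle e_1,e_2\rangle\, v_h(e_3). \tag{2}$$

Here $v_h\in E^*$ is cubic in $h$, and the tensor $v$ is identified with $\xi_{\mathsf c}$.

Next consider $\mathfrak S\,T(e_1h,e_2h,e_3h')$ for triples spanning an isotropic subspace of $E$. It is unchanged by (1), because $\langle\Gamma e,e'\rangle$ is symmetric in $e,e'$.

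The three-forms on $E$ vanishing on all isotropic $3$-planes form a proper submodule containing the multiples of the symplectic form. Since $\Lambda^3_0E$ is irreducible, they are exactly those multiples. The cyclic sum thus gives an equivariant surjection from intrinsic torsions onto $\Lambda^3_0E\otimes S^2H\otimes H=\mathsf a+\mathsf x$. As $\xi_{\mathsf a}=0$, on isotropic triples we have

$$\mathfrak S\,T(e_1h,e_2h,e_3h')=\chi_h(e_1,e_2,e_3)\,\langle h,h'\rangle, \tag{3}$$

where $\chi_h$ is linear in $h$ and $\chi$ is identified with $\xi_{\mathsf x}$.

### Step 1. A curvature-free identity

Choose $h,\tilde h$ with $\langle h,\tilde h\rangle=1$, and define $u\in E$ by $\langle e,u\rangle=v_h(e)$. By (2),
$$T(e_1h,e_2h)=t(e_1,e_2)\,h+\langle e_1,e_2\rangle\,u\tilde h,
\qquad \langle t(e_1,e_2),e_3\rangle=T(e_1h,e_2h,e_3\tilde h).$$

We use the first Bianchi identity
$$\mathfrak S_{X,Y,Z}\,R(X,Y)Z=\mathfrak S_{X,Y,Z}\big[T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big].$$
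Evaluate it on $e_1h,e_2h,e_3h$ and pair it with $fh$, where $\langle e_i,f\rangle=0$ for $i=1,2,3$. The left side vanishes, because
$$g\big(R(X,Y)(e_ih),fh\big)=\langle R^E(X,Y)e_i,f\rangle\langle h,h\rangle+\langle e_i,f\rangle\langle R^H(X,Y)h,h\rangle=0.$$
On the right side use (2) and its covariant derivative. This gives

$$
v_h(f)\;\mathfrak S\,T(e_1h,e_2h,e_3\tilde h)
+\mathfrak S\,\langle e_1,e_2\rangle\Big[(\nabla_{e_3h}v)_h(f)+T(u\tilde h,e_3h,fh)\Big]=0. \tag{4}
$$

### Step 2. At each point, $\xi_{\mathsf c}=0$ or $\xi_{\mathsf x}=0$

Let $e_1,e_2,e_3$ span an isotropic $3$-plane $\Pi$, and take $f\in\Pi$. Then (3) and (4) give
$$v_h(f)\,\chi_h(e_1,e_2,e_3)=0.$$

Suppose $v_h\neq0$. The planes with $v_h|_\Pi\ne0$ form a non-empty Zariski-open subset of the isotropic Grassmannian, which is irreducible. Hence $\chi_h=0$.

If $v\ne0$ at the point, then $v_h\neq0$ for a dense set of $h$, so $\chi=0$ there.

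### Step 3. Unique continuation for $\xi_{\mathsf c}$

Let $\langle e,f\rangle=0$. Since $n\ge3$, there are $e_1,e_2$ orthogonal to both $e$ and $f$ with $\langle e_1,e_2\rangle=1$. Taking $e_3=e$ in (4) expresses $(\nabla_{eh}v)_h(f)$ as a linear function of $v$ with smooth coefficients.

Fix local symplectic frames of $E$ and $H$. Regard $v$ as a vector-valued function, and regard $eh$, for constant $e,h$, as a complex vector field. We obtain equations

$$(eh)\big(v_h(f)\big)=L_{e,f,h}(v)\qquad\text{whenever }\langle e,f\rangle=0, \tag{5}$$

where each $L_{e,f,h}$ is a smooth field of linear forms.

The symbol of (5) is injective at every non-zero **complex** covector $\eta$. Indeed, suppose that $\eta(eh)\,w_h(f)=0$ for all $h$ and all $e,f$ with $\langle e,f\rangle=0$. If both $\eta(\,\cdot\,h)$ and $w_h$ were non-zero, we could choose $e$ with $\eta(eh)\ne0$ and $e^\perp\ne\ker w_h$, and then $f\in e^\perp$ with $w_h(f)\neq0$. This is a contradiction. So $w_h=0$ for a dense set of $h$, and $w=0$.

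We now use the classical finite-type argument (cf. Spencer [12]). Select finitely many equations (5) whose symbols span all the others. Their symbol is a matrix $S(\eta)$ of linear forms with constant coefficients, and its maximal minors have no common zero other than $\eta=0$.

By the Nullstellensatz, the ideal of these minors contains every monomial $m(\eta)$ of some degree $N$. By Cramer's rule,
$$m(\eta)\,\mathrm{Id}=Q_m(\eta)S(\eta),$$
with $Q_m$ homogeneous of degree $N-1$. Substitute the frame vector fields into $Q_m$ and apply the resulting operators to (5). Every derivative of $v$ of order $N$ is then a smooth linear combination of derivatives of lower order.

Consequently the $(N-1)$-jet of $v$ satisfies a homogeneous linear ordinary differential equation along every curve. The set $Z\subset M$ where $\xi_{\mathsf c}$ vanishes to infinite order is therefore open as well as closed.

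If $\xi_{\mathsf x}\not\equiv0$, Step 2 shows that $\xi_{\mathsf c}$ vanishes on a non-empty open set. Then $Z\ne\emptyset$, so $Z=M$. This proves Theorem A. ∎

## 3. Reading off the type

From now on $(A,B,C)$ is a cyclic permutation of $(1,2,3)$, and $D$ is a free index in $\{1,2,3\}$. For a quadruple of one-forms $f=(f^0,f^1,f^2,f^3)$ put
$$\omega_A(f)=f^0\wedge f^A+f^B\wedge f^C,\qquad \bar\omega_A(f)=f^0\wedge f^A-f^B\wedge f^C .$$
An adapted orthonormal coframe consists of $n$ quadruples. The local Kähler form $\omega_A$ is the sum of their forms $\omega_A(f)$.

The Lie algebra $\mathfrak{sp}(1)$ acts on forms by the derivations $J_A$ defined by
$$J_Af^0=f^A,\quad J_Af^A=-f^0,\quad J_Af^B=f^C,\quad J_Af^C=-f^B .$$
They satisfy
$$J_A\omega_A=0,\quad J_A\omega_B=2\omega_C,\quad J_A\omega_C=-2\omega_B,\quad J_A\bar\omega_D(f)=0.$$

Let $U$ be an $Sp(1)$-module whose complexification is a sum of copies of $S^kH$, $k\geq1$. We say that $U$ is *$S^kH$-isotypic*. Call a triple $(\tau_1,\tau_2,\tau_3)$ in $U$

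* **principal** if $\tau_A=J_A\psi$ for some $\psi\in U$ and all $A$;
* **null** if $\sum_AJ_A\tau_A=0$.

Since $\sum_AJ_A^2=-k(k+2)$ on $U$, every triple is uniquely a principal triple plus a null triple. The principal triples form the $S^kH$-isotypic part of $U\otimes\mathfrak{sp}(1)$.

We use the orthogonal decomposition
$$\Lambda^3T^*M=\Lambda^3_0E\,S^3H+KH+\mathcal I,\qquad
\mathcal I=\Big\{\sum_D\eta_D\wedge\omega_D\Big\}=ES^3H+EH$$
(see [2, §4]). Accordingly, write uniquely

$$d\omega_A=\sigma_A+\kappa_A+\sum_D\beta_{AD}\wedge\omega_D,\qquad \sigma_A\in\Lambda^3_0E\,S^3H,\quad\kappa_A\in KH. \tag{6}$$

**Lemma 1.** *At each point, a component of $\xi$ vanishes if and only if the corresponding tensor below vanishes.*

| Component | Tensor |
|---|---|
| $\mathsf a$ | principal part of $(\sigma_A)$ |
| $\mathsf x$ | null part of $(\sigma_A)$ |
| $\mathsf y$ | principal part of $(\kappa_A)$ |
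| $\mathsf b$ | null part of $(\kappa_A)$ |
| $\mathsf c$ | trace-free symmetric part of the matrix $\beta$ |
| $\mathsf z$ | $\operatorname{tr}\beta$ |

*Proof.* Compute $d\omega_A$ using the minimal connection $\nabla^{LC}+\xi$. Its connection matrix on $\operatorname{span}(\omega_D)$ is skew and contributes only to the skew part of $\beta$. So $(\sigma,\kappa,\beta^{\rm sym})$ is an equivariant linear function of $\xi$, with values in
$$\Lambda^3_0E\,(S^5H+S^3H+H)+K\,(S^3H+H)+E\,(S^5H+S^3H+H).$$

This function is injective. Every value of $\xi$ occurs at a point of some structure, as one sees by rotating the standard frame of $\mathbb R^{4n}$. Suppose that $(\sigma,\kappa,\beta^{\rm sym})$ vanishes at that point. Rotating $(\omega_1,\omega_2,\omega_3)$ by a suitable $SO(3)$-valued function makes all $d\omega_A$ vanish there.

By [3, Proposition 4.3], a pointwise form of Hitchin's lemma, each $\nabla^{LC}\omega_A$ is a linear algebraic expression in $d\omega_1,d\omega_2,d\omega_3$. Hence $\xi=0$ at the point.

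The lemma now follows from Schur's lemma. In particular, all the $S^5H$ components vanish identically. ∎

Replacing $g$ by $e^\varphi g$ multiplies $\sigma$ and $\kappa$ by $e^\varphi$ and replaces $\beta$ by $\beta+d\varphi\,\mathrm{Id}$. This gives the following familiar fact.

**Lemma 2.** *A conformal change $g\mapsto e^\varphi g$ adds $3\,d\varphi$ to $\operatorname{tr}\beta$. It does not affect the vanishing of the five components other than $\mathsf z$.*

We call the type with the letter $\mathsf z$ deleted the **reduced type**.

## 4. The first family of examples

The models in this section generalise the solvable-group model of quaternionic hyperbolic space; compare the examples in [9].

### 4.1. Structure equations and torsion

Suppose $T^*M=V_0\oplus V_1\oplus V_2$ is an orthogonal splitting into quaternionic subbundles of quaternionic ranks $1$, $n_1=n-2$ and $n_2=1$. When $n=2$, all data belonging to $V_1$ are omitted.

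Write $\omega_A=\omega_A^0+\omega_A^1+\omega_A^2$, where superscripts label the summands. Let $(e^0,\dots,e^3)$ and $f=(f^0,\dots,f^3)$ be adapted quadruples spanning $V_0$ and $V_2$, and put $\bar\omega_A=\bar\omega_A(f)$. Assume that

$$
\begin{aligned}
de^0&=0,\\
de^A&=p_A\,e^0\wedge e^A+m^1_A\,\omega^1_A+m^2_A\,\omega^2_A+\ell\,\bar\omega_A,\\
d\omega^1_A&=\phi_1\,e^0\wedge\omega^1_A,\\
d\omega^2_A&=e^0\wedge(\phi_2\,\omega^2_A+3\ell\,\bar\omega_A)+r_B\,e^B\wedge\omega^2_C-r_C\,e^C\wedge\omega^2_B,
\end{aligned} \tag{7}
$$

with constants $p,m^1,m^2,r\in\mathbb R^3$ and $\phi_1,\phi_2,\ell\in\mathbb R$.

Put $r^1=0$ and $r^2=r$. Define vectors in $\mathbb R^3$ by

$$
\begin{aligned}
k^i_A&=\phi_i-m^i_A+m^i_B+m^i_C-r^i_B-r^i_C-p_B-p_C,\\
\lambda^i_A&=\phi_i-m^i_B-m^i_C+r^i_A,\qquad \lambda=\lambda^1-\lambda^2,\\
\varepsilon&=\sum_{i=1,2} n_i\big((2n+1)m^i+k^i\big).
\end{aligned} \tag{8}
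$$

For $n=2$ set $\lambda=0$. Call a vector *constant* if it is a multiple of $\mathbf 1=(1,1,1)$.

**Proposition 3.** *For a structure satisfying (7), at every point:*

* *$\xi_{\mathsf a}\ne0$ if and only if $\lambda$ is not constant;*
* *$\xi_{\mathsf x}\ne0$ if and only if $\sum_A\lambda_A\ne0$;*
* *$\xi_{\mathsf b}\ne0$ if and only if $\ell\neq0$ or some $k^i$ is not constant;*
* *$\xi_{\mathsf y}\ne0$ if and only if $\sum_Ak^i_A\ne0$ for some $i$;*
* *$\xi_{\mathsf c}\ne0$ if and only if $\varepsilon$ is not constant.*

*Moreover, $\operatorname{tr}\beta$ is a constant multiple of $e^0$.*

*Proof.* For $i=0,1,2$ put
$$[s,t,w]^i_A=s\,e^0\wedge\omega^i_A+t\,e^C\wedge\omega^i_B-w\,e^B\wedge\omega^i_C .$$
Omitting the superscript means summing over $i$, which gives an element of $\mathcal I$. Note that $[s,t,w]^0_A=(s+t+w)\,e^0\wedge e^B\wedge e^C$. Also put
$$\theta_A=2e^0\wedge\bar\omega_A+e^C\wedge\bar\omega_B-e^B\wedge\bar\omega_C .$$
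Differentiating $\omega_A$ with (7) gives

$$
d\omega_A=(p_B+p_C)\,e^0\wedge e^B\wedge e^C+\sum_{i=1,2}[\phi_i-m^i_A,\ m^i_B-r^i_C,\ m^i_C-r^i_B]^i_A+\ell\,\theta_A. \tag{9}
$$

For $\mu\in\mathbb R^3$ define
$$F^i_A=[1,1,1]^i_A,\qquad G^i_A(\mu)=\tfrac13[\mu_B+\mu_C,\ \mu_B-2\mu_C,\ \mu_C-2\mu_B]^i_A .$$
The entries of the $i$-th bracket in (9) are $(\phi_i-m^i_A)\mathbf 1-(0,\lambda^i_C,\lambda^i_B)$, and they sum to $k^i_A+p_B+p_C$. Hence

$$d\omega_A=\tfrac13(p_B+p_C)F_A+\sum_{i=1,2}\Big(\tfrac13k^i_AF^i_A+G^i_A(\lambda^i)\Big)+\ell\,\theta_A. \tag{10}$$

*The action of $Sp(1)$.* Put $\Psi^i(\mu)=\sum_D\mu_D\,e^D\wedge\omega^i_D$. The formulas for $J_A$ give

$$
\begin{aligned}
J_A\Psi^i(\mu)&=[-\mu_A,\ \mu_B-2\mu_C,\ \mu_C-2\mu_B]^i_A,\\
J_A[s,t,w]^i_A&=s\,e^A\wedge\omega^i_A+(2w-t)\,e^B\wedge\omega^i_B+(2t-w)\,e^C\wedge\omega^i_C .
\end{aligned} \tag{11}
$$

In particular $J_A\Psi^i(\mathbf1)=-F^i_A$ and $J_AF^i_A=\Psi^i(\mathbf 1)$, so $\sum_A J_A^2$ acts on $\Psi^i(\mathbf 1)$ by $-3$.

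For $i=1,2$, the $12$-dimensional space $V_0\wedge\operatorname{span}(\omega^i_D)$ is the sum of an $H$-isotypic part of dimension $4$ and an $S^3H$-isotypic part of dimension $8$. The first is therefore spanned by $\Psi^i(\mathbf1),F^i_1,F^i_2,F^i_3$. The forms $G^i_A(\mu)$ are orthogonal to these, so they lie in the second. The forms $F^0_A$ and $\theta_A$ lie in $H$-isotypic modules.

Equation (11) also shows the following.

* The triple $(\mu_AF^i_A)$ is principal if $\mu$ is constant, and null if $\sum\mu_A=0$.
* The triple $(G^i_A(\mu))$ is null if $\mu$ is constant. If $\sum\mu_A=0$, it equals $(\tfrac13J_A\Psi^i(\mu))$ and is principal.

Finally, $(\theta_A)$ is null, because
$$J_A\theta_A=2e^A\wedge\bar\omega_A-e^B\wedge\bar\omega_B-e^C\wedge\bar\omega_C .$$

*Projection to $\mathcal I$.* Each $\theta_A$ is orthogonal to $\mathcal I$. Among the products of a coframe element with some $\omega_D$, the form $[s,t,w]^i_A$ can pair non-trivially only with $e^0\wedge\omega_A$, $e^C\wedge\omega_B$ and $e^B\wedge\omega_C$. Its inner product with $[s',t',w']_A$ is
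$$2n_i(ss'+tt'+ww')\quad(i=1,2),\qquad (s+t+w)(s'+t'+w')\quad(i=0).$$
For $i=1,2$, the orthogonal projections of $F^i_A$ and $G^i_A(\mu)$ to $\mathcal I$ are therefore
$$\frac{2n_i}{2n+1}F_A\qquad\text{and}\qquad\frac{n_i}{n-1}G_A(\mu).$$

Comparing (10) with (6), we obtain

$$
\sigma_A=\frac{n_2\,G^1_A(\lambda)-n_1\,G^2_A(\lambda)}{n-1},\qquad
\kappa_A=\frac13\sum_{i=1,2}k^i_A\Big(F^i_A-\frac{2n_i}{2n+1}F_A\Big)+\ell\,\theta_A .
$$

The triple $\sigma$ depends injectively on $\lambda$ when $n\ge3$. The triple $\kappa$ depends injectively on $(k^1,k^2,\ell)$, because the forms $F^i_A$ and $\theta_A$ are linearly independent. Split $\lambda$ and $k^i$ into their constant and zero-sum parts. Lemma 1 then gives the first four assertions.

Let $\hat\lambda=\frac1{n-1}\sum_i n_i\lambda^i$. The $\mathcal I$-component of (10) is
$$[\gamma_A,\ \gamma_A-\hat\lambda_C,\ \gamma_A-\hat\lambda_B]_A,\qquad
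\gamma_A=\frac1{n-1}\Big(\sum_in_i\phi_i-\frac{\varepsilon_A}{2n+1}\Big).$$
Thus $\beta_{AA}=\gamma_Ae^0$ and $\beta_{AB}+\beta_{BA}=(\gamma_A-\gamma_B)e^C$. This gives the last two assertions. ∎

### 4.2. Twenty-six reduced types

Put
$$\mathbf j=(0,1,1),\qquad \mathbf v=(0,1,-1),\qquad \mathbf w=(2,-1,-1)=2\cdot\mathbf 1-3\mathbf j .$$
We use the following parameters, with $r=0$ and $\ell=0$ unless indicated.

| Row | $p$ | $\phi_1$ | $m^1$ | $\phi_2$ | $m^2$ | Other |
|---|---|---|---|---|---|---|
| 1 | $0$ | $0$ | $0$ | $0$ | $0$ | |
| 2 | $(2n+1,\,4-4n,\,4-4n)$ | $4-4n$ | $3\mathbf j$ | $4-4n$ | $3\mathbf j$ | |
| 3 | $2\mathbf j$ | $2$ | $\mathbf j$ | $2$ | $\mathbf j$ | |
| 4 | $\mathbf v$ | $0$ | $0$ | $0$ | $0$ | |
| 5 | $\mathbf 1$ | $1$ | $\mathbf 1$ | $2$ | $0$ | |
| 6 | $-2\cdot\mathbf 1$ | $-4$ | $0$ | $-5$ | $\mathbf 1$ | $\ell=-1$ |
| 7 | $(1,0,0)$ | $0$ | $\mathbf j$ | $1$ | $(-1,0,0)$ | |
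| 8 | $0$ | $0$ | $\mathbf v$ | $0$ | $(2-n)\mathbf v$ | |
| 9 | $0$ | $0$ | $\mathbf v$ | $0$ | $0$ | |
| 10 | $(4n-3,\,-2n,\,-2n)$ | $-2$ | $0$ | $-2n$ | $3(n-1)\mathbf j$ | |
| 11 | $(3,0,0)$ | $2$ | $0$ | $0$ | $3\mathbf j$ | |
| 12 | $2\mathbf j$ | $2$ | $\mathbf j$ | $0$ | $(-4,0,0)$ | $r=(-6,0,0)$ |
| 13 | $2\mathbf j$ | $2$ | $\mathbf j$ | $\delta$ | $0$ | $r=(2,0,0)$ |

Substitution in (8) and Proposition 3 give the next table. Rows 1–4 apply for $n\ge2$, and the other rows for $n\ge3$.

| Row | $k^1$ | $k^2$ | $\lambda$ | $\varepsilon$ modulo $\mathbb R\mathbf 1$ | Reduced type |
|---|---|---|---|---|---|
| 1 | $0$ | $0$ | $0$ | $0$ | $\emptyset$ |
| 2 | $(2n+1)\mathbf w$ | $(2n+1)\mathbf w$ | $0$ | $0$ | $\mathsf b$ |
| 3 | $0$ | $0$ | $0$ | $(n-1)(2n+1)\mathbf j$ | $\mathsf c$ |
| 4 | $\mathbf v$ | $\mathbf v$ | $0$ | $(n-1)\mathbf v$ | $\mathsf{bc}$ |
| 5 | $0$ | $0$ | $-3\cdot\mathbf 1$ | $0$ | $\mathsf x$ |
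| 6 | $0$ | $0$ | $3\cdot\mathbf 1$ | $0$ | $\mathsf{bx}$ |
| 7 | $\mathbf w$ | $\mathbf w$ | $-3\cdot\mathbf 1$ | $2(n-1)^2\mathbf j$ | $\mathsf{bcx}$ |
| 8 | $-2\mathbf v$ | $2(n-2)\mathbf v$ | $(n-1)\mathbf v$ | $0$ | $\mathsf{ab}$ |
| 9 | $-2\mathbf v$ | $0$ | $\mathbf v$ | $(n-2)(2n-1)\mathbf v$ | $\mathsf{abc}$ |
| 10 | $(2n-1)\mathbf w$ | $(4n-3)\mathbf w$ | $(n-1)(8,5,5)$ | $0$ | $\mathsf{abx}$ |
| 11 | $\mathbf w$ | $3\mathbf w$ | $(8,5,5)$ | $3n\,\mathbf j$ | $\mathsf{abcx}$ |
| 12 | $0$ | $0$ | $3\mathbf w$ | $(n+2)(2n+1)\mathbf j$ | $\mathsf{ac}$ |
| 13 | $0$ | $(\delta-4)\mathbf 1$ | $-\mathbf w-\delta\mathbf 1$ | $(n-2)(2n+1)\mathbf j$ | see below |

In row 13, the values $\delta=4,\,0,\,1$ give the reduced types $\mathsf{acx}$, $\mathsf{acy}$, $\mathsf{acxy}$ respectively.

Each of rows 1–11 also has a **shifted** version, obtained by adding $1$ to $\phi_1$, $\phi_2$ and every $p_A$. The shift replaces $k^i$ by $k^i-\mathbf 1$. It leaves $\lambda$, $\ell$ and $\varepsilon$ modulo $\mathbb R\mathbf1$ unchanged. So it adds exactly the letter $\mathsf y$ to the reduced type.

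This accounts for $22+1+3=26$ reduced types.

### 4.3. The parameters are realised

We exhibit a simply connected homogeneous manifold for each parameter choice. In every case each of the $4n_1$ coframe elements $\alpha$ of $V_1$ satisfies
$$d\alpha=\tfrac12\phi_1\,e^0\wedge\alpha .$$
This gives the third equation of (7).

**Rows 1–11 and their shifts.** Impose the first two equations of (7), together with
$$df^0=\tfrac12(\phi_2+9\ell)\,e^0\wedge f^0,\qquad df^A=\tfrac12(\phi_2-3\ell)\,e^0\wedge f^A .$$
These imply the last equation of (7) with $r=0$. The only non-trivial integrability condition is $d^2e^A=0$.

If $\ell=0$, this condition reads $m^i_A(\phi_i-p_A)=0$ for all $i,A$, which holds in each row.

In row 6 we have $de^A=p_Ae^0\wedge e^A+2f^B\wedge f^C$. The condition is then $p_A=\phi_2+3$, which also holds.

Both conditions are preserved by the shift. So the equations define a Lie algebra, and we take the left-invariant structure on the corresponding simply connected group.

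**Row 13.** Here $de^1=0$. For $\zeta=f^0+if^1$ and $\zeta=f^2+if^3$, impose
$$d\zeta=\big(\tfrac\delta2e^0+ie^1\big)\wedge\zeta .$$
Since $\omega^2_2+i\omega^2_3=(f^0+if^1)\wedge(f^2+if^3)$, the last equation of (7) holds with $r=(2,0,0)$. We have $d^2\zeta=0$, and $d^2e^2=d^2e^3=0$ because $p_2=p_3=\phi_1$. Again we obtain a Lie group.

**Row 12.** Let $G$ be the simply connected Lie group of dimension $4n-5$ whose coframe consists of $e^0,e^2,e^3$ and the coframe elements $\alpha$ of $V_1$, with
$$de^0=0,\qquad d\alpha=e^0\wedge\alpha,\qquad de^A=2e^0\wedge e^A+\omega^1_A\quad(A=2,3).$$

On $\mathbb C^3\setminus0$, with radial coordinate $R$, write the standard Kähler form and holomorphic volume form as
$$R\,dR\wedge\eta+R^2\varpi_1,\qquad R^2(dR+iR\,\eta)\wedge(\varpi_2+i\varpi_3).$$
The forms $\eta,\varpi_A$ on $S^5$ are $SU(3)$-invariant, and $(\varpi_1,\varpi_2,\varpi_3)$ is a standard quaternionic triple on $\ker\eta$. Closedness of the two forms on $\mathbb C^3$ gives
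$$d\eta=2\varpi_1,\qquad d(\varpi_2+i\varpi_3)=3i\,\eta\wedge(\varpi_2+i\varpi_3).$$

On $M=G\times S^5$ put $e^1=-\eta/2$ and $\omega^2_A=\varpi_A/4$. Then
$$de^1=-4\omega^2_1,\qquad d\omega^2_1=0,\qquad d(\omega^2_2+i\omega^2_3)=-6i\,e^1\wedge(\omega^2_2+i\omega^2_3).$$
These are the remaining equations of (7) for row 12. The structure is homogeneous under $G\times SU(3)$.

## 5. The second family of examples

It remains to realise the reduced types $\mathsf a$, $\mathsf{ay}$, $\mathsf{ax}$ and $\mathsf{axy}$ for $n\ge3$. The construction is suggested by the Ledger–Obata space $SU(2)^5/SU(2)$.

Let $\mathcal A$ be the commutative algebra with basis $w_0,\dots,w_3$ and products
$$w_0w_\alpha=\mu\,w_\alpha\quad(0\le\alpha\le3),\qquad w_A^2=\nu_A\,w_0,\qquad w_Bw_C=\rho_A\,w_A .$$
Checking the products $w_Aw_Aw_B$ and $w_1w_2w_3$ shows that $\mathcal A$ is associative provided

$$\mu\nu_A=\rho_B\rho_C\ \text{ for all }A,\qquad \rho_1\nu_1=\rho_2\nu_2=\rho_3\nu_3 . \tag{12}$$

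Assume (12), and write $w_\alpha w_\beta=\sum c^\gamma_{\alpha\beta}w_\gamma$. The Lie algebra $(\mathfrak{so}(3)\otimes\mathcal A)\oplus\mathbb R^{4n-12}$ has a dual basis of $n$ quadruples $(e^0_j,\dots,e^3_j)$ with
$$de^\gamma_j=\tfrac12\sum\epsilon_{jkl}\,c^\gamma_{\alpha\beta}\,e^\alpha_k\wedge e^\beta_l\quad(j\le3),\qquad de^\gamma_j=0\quad(j>3).$$
Here $\epsilon_{jkl}$ is the alternating symbol on $\{1,2,3\}$. We declare this coframe adapted, which defines a left-invariant structure on any Lie group with this Lie algebra.

Let $u=(u_0,\dots,u_3)$ be coordinates on $\mathbb R^4$, and put

$$
\begin{aligned}
k_A&=-\mu+\nu_1+\nu_2+\nu_3+2(\nu_A+\rho_B-\rho_C),\\
s_A&=\nu_A-\rho_B+\rho_C,\\
\psi&=\mu u_0^3+u_0\sum_D(\nu_D+2\mu)u_D^2+2(\rho_1+\rho_2+\rho_3)\,u_1u_2u_3 .
\end{aligned}
$$

**Proposition 4.** *This structure has $\xi_{\mathsf c}=\xi_{\mathsf z}=0$. Moreover:*

* *$\xi_{\mathsf b}\neq0$ if and only if $k$ is not constant;*
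* *$\xi_{\mathsf y}\ne0$ if and only if $\sum_A k_A\neq0$;*
* *$\xi_{\mathsf a}\neq0$ if and only if $|u|^2$ does not divide $\psi$;*
* *$\xi_{\mathsf x}\ne0$ if and only if $s$ is not constant.*

*Proof.* Embed cubic polynomials in three-forms by
$$\iota(u_\alpha u_\beta u_\gamma)=\sum\epsilon_{jkl}\,e^\alpha_j\wedge e^\beta_k\wedge e^\gamma_l .$$
This is $Sp(1)$-equivariant when $J_A$ acts on the variables $u_\alpha$ as it does on a quadruple. Each monomial in the image has its three factors in three different quadruples, so the image is orthogonal to $\mathcal I$.

Harmonic cubics are $S^3H$-isotypic, and cubics divisible by $|u|^2$ are $H$-isotypic. Thus $\iota$ maps the former into $\Lambda^3_0E\,S^3H$ and the latter into $KH$.

Let $q^\gamma=\sum c^\gamma_{\alpha\beta}u_\alpha u_\beta$, that is,
$$q^0=\mu u_0^2+\sum_D\nu_Du_D^2,\qquad q^A=2\mu u_0u_A+2\rho_Au_Bu_C .$$
The structure equations give $d\omega_A=\frac12\iota(\tau_A)$, where

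$$
\begin{aligned}
\tau_A&=q^0u_A-q^Au_0+q^Bu_C-q^Cu_B\\
&=u_A\Big(-\mu u_0^2+\sum_D\nu_Du_D^2+2\rho_Bu_C^2-2\rho_Cu_B^2\Big)-2\rho_A\,u_0u_Bu_C .
\end{aligned}
$$

Hence $\beta=0$ in (6), so $\xi_{\mathsf c}=\xi_{\mathsf z}=0$.

The Euclidean Laplacian of $\tau_A$ is $2k_Au_A$. So the component of $\tau_A$ divisible by $|u|^2$ is $\frac16k_A|u|^2u_A$. This triple is principal for constant $k$ and null when $\sum k_A=0$. Lemma 1 gives the assertions on $\mathsf b$ and $\mathsf y$.

Finally, expansion gives
$$3\tau_A=J_A\psi+2N_A+2(\nu_A-\mu)\,u_A|u|^2,$$
where
$$N_A=(s_B-s_A)\,u_Au_B^2+(s_C-s_A)\,u_Au_C^2+(s_C-s_B)\,u_0u_Bu_C .$$
We have
$$J_AN_A=(s_B-s_C)\,u_1u_2u_3+u_0\big((s_A-s_C)u_B^2+(s_A-s_B)u_C^2\big),$$
so $\sum_AJ_AN_A=0$.

Up to non-zero factors, the principal and null parts of $\sigma$ therefore correspond to the harmonic parts of $(J_A\psi)$ and $(N_A)$. The first vanishes exactly when the harmonic part of $\psi$ does.

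The second vanishes if $s$ is constant. Conversely, a cubic divisible by $|u|^2$ contains no monomial $u_0u_Bu_C$, so its vanishing forces $s_B=s_C$ for every $A$. Lemma 1 completes the proof. ∎

The following parameters satisfy (12).

| $\mu$ | $\nu$ | $\rho$ | $k$ | $s$ | Type |
|---|---|---|---|---|---|
| $5$ | $\mathbf 1$ | $\sqrt5\cdot\mathbf 1$ | $0$ | $\mathbf 1$ | $\mathsf a$ |
| $1$ | $\mathbf 1$ | $\mathbf 1$ | $4\cdot\mathbf 1$ | $\mathbf 1$ | $\mathsf{ay}$ |
| $0$ | $(0,1,-1)$ | $(1,0,0)$ | $0$ | $(0,2,-2)$ | $\mathsf{ax}$ |
| $1$ | $(-9,0,0)$ | $(0,3,-3)$ | $-16\cdot\mathbf 1$ | $(-15,3,3)$ | $\mathsf{axy}$ |

In the first three rows $\psi$ contains the monomial $u_1u_2u_3$. In the last row $\psi=u_0(u_0^2-7u_1^2+2u_2^2+2u_3^2)$. In no case does $|u|^2$ divide $\psi$, so the types are as listed.

## 6. Proof of Theorem B

Let $n\ge3$. Sections 4 and 5 give homogeneous structures of the fifteen reduced types
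$$\emptyset,\ \mathsf a,\ \mathsf b,\ \mathsf c,\ \mathsf x,\ \mathsf{ab},\ \mathsf{ac},\ \mathsf{ax},\ \mathsf{bc},\ \mathsf{bx},\ \mathsf{abc},\ \mathsf{abx},\ \mathsf{acx},\ \mathsf{bcx},\ \mathsf{abcx},$$
and of each of these with $\mathsf y$ added. These are all the subsets of $\{\mathsf a,\mathsf b,\mathsf c,\mathsf x,\mathsf y\}$ except $\mathsf{cx}$ and $\mathsf{cxy}$. By homogeneity, the components in the reduced type vanish nowhere.

For $n=2$, rows 1–4 of Section 4 and their shifts give all eight subsets of $\{\mathsf b,\mathsf c,\mathsf y\}$.

It remains to prescribe $\mathsf z$, for which we use Lemma 2.

In the first family the manifold is simply connected, so $e^0=dt$ for an analytic function $t$. By Proposition 3, $\operatorname{tr}\beta=C\,dt$ for a constant $C$. The metric $e^{-Ct/3}g$ has $\xi_{\mathsf z}\equiv0$, and the metric $e^{(1-C/3)t}g$ has $\xi_{\mathsf z}$ nowhere zero.

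In the second family $\xi_{\mathsf z}\equiv0$. For any non-constant analytic function $\varphi$, the metric $e^\varphi g$ has $\xi_{\mathsf z}\ne0$ on a dense open set.

Each reduced type thus yields two types. This gives $60$ types for every $n\geq3$ and $16$ for $n=2$. ∎

**Remark.** In the first two rows of the last table, $\mathcal A\cong\mathbb R[\mathbb Z_2\times\mathbb Z_2]\cong\mathbb R^4$. So the pure type $\Lambda^3_0E\,S^3H$ occurs on the compact group $SU(2)^4\times T^{4n-12}$ for every $n\ge3$. In general the examples are not claimed to be compact or complete. Which of the $60$ types occur on compact manifolds is not settled here.

## References

1. A. Swann, *Aspects symplectiques de la géométrie quaternionique*, C. R. Acad. Sci. Paris Sér. I 308 (1989), 225–228.
2. F. Martín Cabrera, *Almost quaternion-Hermitian manifolds*, Ann. Global Anal. Geom. 25 (2004), 277–301; arXiv:math/0206115.
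3. F. Martín Cabrera and A. Swann, *The intrinsic torsion of almost quaternion-Hermitian manifolds*, Ann. Inst. Fourier 58 (2008), 1455–1497; arXiv:0707.0939.
4. F. Martín Cabrera and A. Swann, *Curvature of almost quaternion-Hermitian manifolds*, arXiv:0708.0309.
5. F. Martín Cabrera and A. Swann, *Quaternion geometries on the twistor space of the six-sphere*, arXiv:1302.6397.
6. S. Salamon, *Almost parallel structures*, Contemp. Math. 288 (2001), 162–181.
7. D. Conti and T. B. Madsen, *Harmonic structures and intrinsic torsion*, arXiv:1308.4083.
8. Ó. Maciá, *A nearly quaternionic structure on SU(3)*, J. Geom. Phys. 60 (2010), 791–798; arXiv:0908.4183.
9. B. Kruglikov and H. Winther, *Submaximally symmetric quaternion Hermitian structures*, arXiv:1812.11229.
10. U. Fowdar, *On the quaternionic Goldberg conjecture*, arXiv:2611.30608.
11. F. Martín Cabrera, *On the classification of almost contact metric manifolds*, arXiv:1802.08017.
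12. D. C. Spencer, *Overdetermined systems of linear partial differential equations*, Bull. Amer. Math. Soc. 75 (1969), 179–239.
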